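# A short proof of the existence of minimal pullback attractors for the 3D Navier–Stokes equations with unbounded force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vorotnikov proved that the weak solutions of the three-dimensional Navier–Stokes equations in a bounded domain have a minimal pullback trajectory attractor and a minimal pullback attractor, even when the force is unbounded in time. We give a short proof under the same hypotheses. Extend each solution to the past by a constant, and measure it by the number $e^{\sigma\tau}(1+\|u(\tau)\|^2)$, where $\tau$ is its initial time. The sublevel sets of this quantity have nested compact closures, and both attractors are images of their intersection.

## 1. Introduction

### Previous results

Caraballo, Łukaszewicz and Real [1] constructed pullback attractors for the two-dimensional Navier–Stokes equations under the condition
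$$\int_{-\infty}^0e^{\sigma s}\|f(s)\|_{V^*}^2\,ds<\infty .$$
Vorotnikov [9, Theorem 4.3] treated weak solutions in three dimensions under the same condition. His proof is the only one I know of that full statement. It develops a theory of trajectory semiattractors, consisting of five lemmas and three existence theorems, and verifies its hypotheses with the Aubin–Simon theorem. This theory was later applied to other fluid models, for example in [10].

The simplest general construction of minimal attractors that I know uses $\omega$-limit sets. See Chepyzhov, Conti and Pata [2], Conti, Pata and Temam [5], and Coti Zelati and Kalita [6]. Cheskidov and Kavlie [4] use it for the periodic 3D Navier–Stokes equations with a translation-bounded force.

These works assume a composition law, or that restrictions of trajectories are trajectories. The definition of a solution in [9] provides neither, because it imposes the energy inequality only from the initial time. The $\omega$-limit method can nevertheless be adapted to this setting, so we compare with that adaptation too.

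### What is new

The existence theorem is Vorotnikov's. The contribution here is a shorter proof and the explicit formula (3) for the attractors. The proof rests on two observations.

1. **One scalar replaces the class $\mathcal D$ of attracted families.** Attracting every $D\in\mathcal D$ amounts to attracting solutions as $e^{\sigma\tau}(1+\|u(\tau)\|^2)\to0$. No absorbing family and no union over $\mathcal D$ is needed.
2. **One compact set replaces the time-indexed families.** The energy bound survives constant extension to the past, so the limit can be taken once, on the whole time axis. Invariance and the relation between the two attractors then hold by construction.

| | Proof in [9] | Adapted $\omega$-limit method | This paper |
|---|---|---|---|
| Construction | Intersect all semiattractors | For each $t$, close the union over $D$ of the sets $\omega(D,t)$ | One nested intersection |
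| Compactness | Compact absorbing family with monotone entry times | Compact absorbing family | Arzelà–Ascoli for a sublevel set |
| Invariance | Shift semiattractors, then use minimality | Two inclusions, one by a further subsequence | By construction |
| Phase-space attractor | Auxiliary semiattractor and a contradiction argument | Compare $\omega$-limits in two spaces | Another image of the same set |

The individual tools are classical. Nested compact sets underlie the $\omega$-limit method [2, 4–6]. Describing attractors through functions on the whole time axis is familiar from the kernels of Chepyzhov and Vishik [3]. Obtaining equicontinuity from smooth test functions goes back to Leray [8] and Hopf [7].

Section 3 contains the proof. Besides elementary functional analysis, it uses the theorems of Rellich and Arzelà–Ascoli. The Leray–Hopf existence theorem is used only to show that the attractors are nonempty. Section 4, which is not needed for the Navier–Stokes result, recovers the abstract existence theorems of [9].

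## 2. Setting and statement

### Spaces

Let $\Omega\subset\mathbb R^3$ be a bounded open set, with arbitrary boundary. Let $\mathcal V$ be the space of smooth, compactly supported, divergence-free vector fields on $\Omega$. Fix $\delta\in(0,1]$, and let $H$, $V$, $V_\delta$ be the closures of $\mathcal V$ in $L^2$, $H^1$, $H^\delta$. For fractional $\delta$, $H^\delta(\Omega)$ denotes the space of restrictions from $H^\delta(\mathbb R^3)$.

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. The norm of $V$ is $\|\nabla\cdot\|$, and $\lambda_1>0$ satisfies $\lambda_1\|w\|^2\le\|\nabla w\|^2$ on $V$. Put
$$E=H,\qquad E_0=V_\delta^* .$$

The embedding $V_\delta\subset H$ is dense, and it is compact by Rellich's theorem. Its adjoint $H\to E_0$ is therefore injective and compact. Since closed balls of $H$ are weakly compact, we obtain:

**(F)** On every closed ball of $H$, the topology of $E_0$ is the weak topology of $H$. In particular, the ball is compact in $E_0$.

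### Solutions

Let $\eta>0$ be the viscosity and put $\sigma=\eta\lambda_1$. The only assumption on the force $f\in L^2_{\rm loc}(\mathbb R;V^*)$ is
$$G(t):=\frac1\eta\int_{-\infty}^te^{\sigma s}\|f(s)\|_{V^*}^2\,ds<\infty\qquad(t\in\mathbb R).$$
Thus $G$ is continuous and nondecreasing, and it tends to $0$ at $-\infty$.

The set $\mathcal H_\tau$ of *admissible solutions with initial time $\tau$* consists of the functions
$$u\in L^2_{\rm loc}([\tau,\infty);V)\cap C_w([\tau,\infty);H)\cap W^{1,4/3}_{\rm loc}([\tau,\infty);V^*)$$
that satisfy
$$\frac d{dt}(u,\varphi)=-\eta(\nabla u,\nabla\varphi)+(u\otimes u,\nabla\varphi)+\langle f,\varphi\rangle\qquad(\varphi\in V,\ \text{a.e. }t>\tau),\tag{1}$$
$$e^{\sigma t}\|u(t)\|^2\le e^{\sigma\tau}\|u(\tau)\|^2+G(t)-G(\tau)\qquad(t\ge\tau).\tag{2}$$
These are exactly the trajectories of [9], where $u$ is recorded as $u(\tau+\cdot)$.

By the Leray–Hopf construction, each $\mathcal H_\tau$ contains a solution with $u(\tau)=0$. The appendix recalls the proof for arbitrary $\Omega$.

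### Attractors

Let $\mathcal R$ be the set of functions $r:\mathbb R\to(0,\infty)$ such that $e^{\sigma t}r(t)^2$ is increasing and tends to $0$ as $t\to-\infty$. The class $\mathcal D$ consists of the families $D=(D_t)_{t\in\mathbb R}$ of nonempty subsets of $H$ for which some $r\in\mathcal R$ satisfies $\|w\|\le r(t)$ for all $t$ and all $w\in D_t$. Put
$$\mathcal H_\tau(D)=\{u\in\mathcal H_\tau:u(\tau)\in D_\tau\}.$$

Give $X=C(\mathbb R;E_0)$ and $X_+=C([0,\infty);E_0)$ the usual metrics of locally uniform convergence. **We extend each $u\in\mathcal H_\tau$ by setting $u(t)=u(\tau)$ for $t<\tau$.** By (F), the extension belongs to $X$. Define continuous maps
$$\pi_t:X\to X_+,\quad \pi_tu=u(t+\cdot),\qquad\qquad \mathrm{ev}_t:X\to E_0,\quad \mathrm{ev}_tu=u(t).$$
When $\tau\le t$, neither map depends on the extension.

Let $p$ be a continuous map from $X$ to a metric space $Y$. We say that $B\subset Y$ *attracts through $p$* if
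$$\lim_{\tau\to-\infty}\ \sup_{u\in\mathcal H_\tau(D)}\operatorname{dist}(pu,B)=0\qquad\text{for every }D\in\mathcal D.$$
We use the conventions $\sup\emptyset=0$ and $\operatorname{dist}(y,\emptyset)=\infty$.

The definitions of [9] now read as follows. A *pullback trajectory $\mathcal D$-attractor* is a family of sets $\mathcal U_t\subset X_+\cap L^\infty_{\rm loc}([0,\infty);E)$ such that, for every $t$:

- **(T1)** $\mathcal U_t$ is compact in $X_+$, and there is a continuous function $b_t$ with $\|v(h)\|_E\le b_t(h)$ for all $v\in\mathcal U_t$ and $h\ge0$.
- **(T2)** $T(h)\mathcal U_{t-h}=\mathcal U_t$ for all $h\ge0$, where $T(h)v=v(h+\cdot)$.
- **(T3)** $\mathcal U_t$ attracts through $\pi_t$.

It is *minimal* if it is contained, at each $t$, in every other such family.

The *minimal pullback $\mathcal D$-attractor* is the smallest family $(\mathcal A_t)$ such that each $\mathcal A_t$ is compact in $E_0$, is bounded in $E$, and attracts through $\mathrm{ev}_t$.

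### The theorem

For $\varepsilon>0$ put
$$S_\varepsilon=\bigcup_{\tau\in\mathbb R}\bigl\{u\in\mathcal H_\tau:\ e^{\sigma\tau}(1+\|u(\tau)\|^2)\le\varepsilon\bigr\}\subset X.$$
With closures taken in $X$, define
$$K=\bigcap_{\varepsilon>0}\overline{S_\varepsilon},\qquad \mathcal U_t=\pi_tK,\qquad \mathcal A_t=\mathrm{ev}_tK.\tag{3}$$

**Theorem 1.** *The family $\mathcal U$ is the minimal pullback trajectory $\mathcal D$-attractor, and $\mathcal A$ is the minimal pullback $\mathcal D$-attractor. Moreover,*
$$\mathcal A_t=\{v(0):v\in\mathcal U_t\},\qquad \mathcal A\in\mathcal D,\qquad \|w\|^2\le e^{-\sigma t}G(t)\quad(w\in\mathcal A_t).$$

This contains [9, Theorem 4.3].

## 3. Proof of Theorem 1

### Step 1. The sets $\overline{S_\varepsilon}$ are nonempty and compact

Fix $\varepsilon>0$. The set $S_\varepsilon$ is nonempty, since it contains any solution that starts from $0$ at a time $\tau$ with $e^{\sigma\tau}\le\varepsilon$.

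Let $u\in S_\varepsilon$, with $\tau$ as in the definition of $S_\varepsilon$. Then
$$\|u(t)\|\le\rho(t):=\bigl(e^{-\sigma t}(\varepsilon+G(t))\bigr)^{1/2}\qquad\text{for all }t\in\mathbb R.\tag{4}$$
For $t\ge\tau$ this follows from (2). For $t<\tau$ it follows from $e^{\sigma t}\|u(t)\|^2\le e^{\sigma\tau}\|u(\tau)\|^2\le\varepsilon$. By (F), for each $t$ the values $u(t)$ lie in one compact subset of $E_0$, and (4) also holds on $\overline{S_\varepsilon}$.

For $\varphi\in\mathcal V$ we have $-(\nabla u,\nabla\varphi)=(u,\Delta\varphi)$. Hence (1) and (4) give
$$\Bigl|\frac d{dt}(u,\varphi)\Bigr|\le\eta\|\Delta\varphi\|\,\rho+\|\nabla\varphi\|_{L^\infty}\,\rho^2+\|\nabla\varphi\|\,\|f\|_{V^*}=:g_\varphi\in L^1_{\rm loc}(\mathbb R).$$
This holds almost everywhere on $\mathbb R$, because $(u,\varphi)$ is locally absolutely continuous and is constant before $\tau$.

Let $\gamma>0$. The unit ball of $V_\delta$ is precompact in $H$, so it is covered by finitely many $H$-balls of radius $\gamma$ with centres $\varphi_1,\dots,\varphi_N\in\mathcal V$. Therefore
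$$\|w\|_{E_0}\le\gamma\|w\|+\max_j|(w,\varphi_j)|\qquad(w\in H).\tag{5}$$
For $s\le t$ and all $u\in S_\varepsilon$, we get
$$\|u(t)-u(s)\|_{E_0}\le\gamma\bigl(\rho(t)+\rho(s)\bigr)+\max_j\int_s^tg_{\varphi_j}.$$
Since $\gamma$ is arbitrary, $S_\varepsilon$ is equicontinuous on every bounded interval. By the Arzelà–Ascoli theorem, $\overline{S_\varepsilon}$ is compact.

The sets $\overline{S_\varepsilon}$ are nested, so $K$ is nonempty and compact. Letting $\varepsilon\to0$ in (4) gives
$$\|u(t)\|^2\le e^{-\sigma t}G(t)\qquad(u\in K,\ t\in\mathbb R).\tag{6}$$

### Step 2. A closed set attracts exactly when it contains the image of $K$

We claim that, for every continuous $p:X\to Y$ and every closed $B\subset Y$,
$$B\text{ attracts through }p\quad\Longleftrightarrow\quad pK\subset B.\tag{7}$$

Suppose that $pK\subset B$, and let $\gamma>0$. The open set $O=\{u\in X:\operatorname{dist}(pu,B)<\gamma\}$ contains $K$. The nested compact sets $\overline{S_\varepsilon}\setminus O$ have empty intersection, so $S_\varepsilon\subset O$ for some $\varepsilon$. If $D\in\mathcal D$ is bounded by $r\in\mathcal R$, then $e^{\sigma\tau}(1+r(\tau)^2)\to0$ as $\tau\to-\infty$. Hence $\mathcal H_\tau(D)\subset S_\varepsilon\subset O$ for all sufficiently negative $\tau$. Thus $B$ attracts.

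Conversely, suppose that $B$ attracts, and let $u\in K$. By (3) there are times $\tau_n$ and solutions $u_n\in\mathcal H_{\tau_n}$ with
$$u_n\to u\ \text{ in }X,\qquad e^{\sigma\tau_n}(1+\|u_n(\tau_n)\|^2)\le2^{-n}.$$
In particular, $\tau_n\to-\infty$. Define $r>0$ by
$$e^{\sigma t}r(t)^2=\sum_{n\ge1}\frac{2^{1-n}}{1+e^{\tau_n-t}}.$$
The sum is strictly increasing in $t$, and it tends to $0$ at $-\infty$ by dominated convergence. So the balls $D_t=\{w\in H:\|w\|\le r(t)\}$ form a family in $\mathcal D$. At $t=\tau_n$ the $n$th term equals $2^{-n}$, so $u_n\in\mathcal H_{\tau_n}(D)$. Therefore $\operatorname{dist}(pu_n,B)\to0$. Since $pu_n\to pu$ and $B$ is closed, $pu\in B$.

### Step 3. Conclusion

The sets $\mathcal U_t=\pi_tK$ and $\mathcal A_t=\mathrm{ev}_tK$ are compact. By (7), they attract through $\pi_t$ and $\mathrm{ev}_t$ respectively, and they lie in every closed set that does so. This proves attraction and minimality for both families. The identities
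$$T(h)\pi_{t-h}=\pi_t,\qquad(\pi_tu)(0)=\mathrm{ev}_tu$$
give (T2) and $\mathcal A_t=\{v(0):v\in\mathcal U_t\}$.

The required bounds in $H$ follow from (6). By (6) and (F), the elements of $K$ are weakly continuous in $H$, hence measurable, so $\mathcal U_t\subset L^\infty_{\rm loc}([0,\infty);H)$. Finally, each $\mathcal A_t$ is nonempty, and $\mathcal A\in\mathcal D$ with $r(t)^2=1+e^{-\sigma t}G(t)$. ∎

**Remarks.**

1. We proved minimality among all closed attracting sets, at each time separately. Competitors need not be compact, bounded or invariant.
2. The attractors do not depend on $\delta$. By (5), for functions satisfying (4), convergence in $X$ means locally uniform convergence of $(u(\cdot),\varphi)$ for every $\varphi\in\mathcal V$.
3. As in [9], the elements of the trajectory attractor are limits of admissible solutions. They are not claimed to be admissible solutions themselves.

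## 4. The abstract existence theorems

The paper [9] also proves three abstract existence theorems. They follow from (7) as well, with a different choice of $K$.

Let $E$ be a reflexive Banach space continuously embedded in a Banach space $E_0$. For each $\tau$, let $\mathcal H_\tau$ be any subset of $C([\tau,\infty);E_0)\cap L^\infty_{\rm loc}([\tau,\infty);E)$. Let $\mathcal D$ be any class of families of nonempty subsets of $E$. We keep the constant extension and the definitions of attractors from Section 2.

**Theorem 2.** *Suppose that a family $P_t\subset X_+\cap L^\infty_{\rm loc}([0,\infty);E)$ satisfies (T1) and (T3). Then the minimal pullback trajectory $\mathcal D$-attractor $\mathcal U$ exists, and $\mathcal U_t\subset P_t$. The sets $\mathcal A_t=\{v(0):v\in\mathcal U_t\}$ form the minimal pullback $\mathcal D$-attractor.*

*Proof.* We use the sequential description of attraction, as in [5], but in the space $X$. Call $(u_n)$ a *pullback sequence* if $u_n\in\mathcal H_{\tau_n}(D)$ for a single $D\in\mathcal D$ and some $\tau_n\to-\infty$. Let $K$ be the closure in $X$ of the set of limits of convergent pullback sequences.

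By diagonal extraction, a set $Z\subset X$ is precompact if $\pi_{-m}Z$ is precompact for every $m\in\mathbb N$. This applies to every pullback sequence, because $\operatorname{dist}(\pi_tu_n,P_t)\to0$ and $P_t$ is compact.

A closed set $B$ attracts through a continuous map $p$ if and only if $\operatorname{dist}(pu_n,B)\to0$ for every pullback sequence. Subsequences of pullback sequences are pullback sequences, so by precompactness it suffices to test the convergent ones. The condition then says that the closed set $p^{-1}B$ contains all their limits. This proves (7).

Taking $B=P_t$ gives $\pi_tK\subset P_t$ for all $t$. Hence $K$ is compact, and $\pi_tK$ inherits the bounds and measurability in $E$ from $P_t$. The first paragraph of Step 3 completes the proof. ∎

The three theorems of [9, §3.2] follow.

- **A semiattractor contains a minimal trajectory attractor.** A semiattractor satisfies (T1) and (T3) by definition, so Theorem 2 applies.
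- **The sections at $0$ of a minimal trajectory attractor form the minimal pullback attractor.** Take that trajectory attractor as $P$. Then $\mathcal U=P$ by minimality.
- **A precompact absorbing family yields a minimal trajectory attractor.** Here $P_t$ is precompact, obeys the bound in (T1), and contains $\pi_t\mathcal H_\tau(D)$ for all sufficiently negative $\tau$. By reflexivity, closed balls of $E$ are closed in $E_0$. Also, an $E_0$-continuous function that is locally bounded in $E$ is weakly continuous in $E$, hence measurable. So Theorem 2 applies to the closures and gives $\mathcal U_t\subset\overline{P_t}$.

The last inclusion is printed in [9] without the closure, but the closure is necessary. For $u'=-u$ on $\mathbb R$ and the single family $D_t=\{1\}$, the sets $P_t=\{h\mapsto ce^{-h}:0<c\le1\}$ are precompact and absorbing, whereas $\mathcal U_t=\{0\}$. This does not affect the Navier–Stokes theorem.

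## Appendix. The Leray–Hopf construction

We recall the classical Galerkin argument [7] showing that $\mathcal H_\tau$ contains a solution with $u(\tau)=0$.

Choose $w_1,w_2,\ldots\in\mathcal V$, orthonormal in $H$, whose span $W$ is dense in $V$. Let $u_m(t)\in\operatorname{span}(w_1,\dots,w_m)$ solve the ordinary differential system given by (1) with $\varphi=w_1,\dots,w_m$ and $u_m(\tau)=0$. Testing with $u_m$ cancels the nonlinear term and gives
$$\frac d{dt}\|u_m\|^2+\eta\|\nabla u_m\|^2\le\frac1\eta\|f\|_{V^*}^2 .$$
Thus the $u_m$ exist for all $t\ge\tau$, satisfy (2), and are bounded in $L^2(\tau,M;V)$ for every $M>\tau$.

The compactness argument of Step 1 applies to $\{u_m\}$, with $\delta=1$ and with the centres $\varphi_j$ chosen in $W$. Indeed, all but finitely many $u_m$ satisfy (1) for these centres, and finitely many continuous functions do not affect equicontinuity.

A subsequence therefore converges to some $u$, both in $C([\tau,M];V^*)$ and weakly in $L^2(\tau,M;V)$, for every $M$. By (F), $u$ satisfies (2) and is weakly continuous in $H$, with $u(\tau)=0$. Since $\|w\|^2\le\|w\|_{V^*}\|\nabla w\|$ on $V$, the convergence is also strong in $L^2(\tau,M;H)$. We may thus pass to the limit in the time-integrated form of (1) for every $\varphi\in W$.

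Finally, Ladyzhenskaya's inequality $\|u\|_{L^4}^2\le C\|u\|^{1/2}\|\nabla u\|^{3/2}$ shows that the right-hand side of (1) defines an element of $L^{4/3}_{\rm loc}([\tau,\infty);V^*)$. By the density of $W$, this element is $u'$, and (1) holds for all $\varphi\in V$. Hence $u\in\mathcal H_\tau$. ∎
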